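\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{scal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\hg}{\hat g}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\title{Stability of Poincar\'e--Einstein Manifolds under Perturbations without Decay}
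\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Poincar\'e--Einstein metric which is a strict local maximizer of the expander entropy is stable under the Ricci flow for all uniformly small perturbations, with no decay at infinity. The converse holds if the conformal infinity is smooth and the relative fundamental group is trivial. For arbitrary local maximizers, a Dini condition on the perturbation suffices. On real hyperbolic space, our estimates answer a question of Bamler and produce Einstein metrics with prescribed measurable conformal infinity.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $M$ be the interior of a compact connected manifold with boundary $N$ of dimension $n\geq3$, and fix a smooth boundary defining function $\rho$. A metric $\hg$ on $M$ is \emph{Poincar\'e--Einstein} (PE) of class $C^{2,\alpha}$ if $\Ric_{\hg}=-(n-1)\hg$ and $\bar g=\rho^2\hg$ extends to a $C^{2,\alpha}$ metric on $N$. In this case $|d\rho|_{\bar g}=1$ on $\partial N$. The conformal class of $\hat\gamma=\bar g|_{T\partial N}$ is the \emph{conformal infinity} of $\hg$.

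We study the normalized Ricci flow near $\hg$ in the DeTurck form
\begin{equation}\label{flow}
\partial_tg=\F(g):=-2\Ric_g-2(n-1)g+\Lie_{W(g)}g,\qquad W(g)^l=g^{ij}\big(\Gamma_{ij}^l-\hat\Gamma_{ij}^l\big).
\end{equation}
Its solutions become normalized Ricci flows after pulling back by diffeomorphisms. The linearization of $\F$ at $\hg$ is $-L$, where $L=\nabla^*\nabla-2\mathring R$ is the Einstein operator. We call $\hg$ \emph{strictly linearly stable} if the $L^2$-spectrum of $L$ is contained in $(0,\infty)$. Every PE metric of constant curvature has this property, and hence so does every PE metric in dimension three.

The stability of hyperbolic space $\Hy^n$ was studied by Li--Yin \cite{LY}, Schn\"urer--Schulze--Simon \cite{SSS} and Bamler \cite{Ba2}, see also \cite{BGIM}. Bamler allows perturbations which are small in $L^p\cap L^\infty$ for some $p<\infty$, or bounded by $\eps/(1+r)$ at distance $r$ from a base point. Strictly linearly stable PE metrics were treated in \cite{Bah,QSW,HJS}. Kr\"oncke and Yudowitz \cite{KY} replaced linear stability by a condition on the expander entropy $\mu=\mu_{AH,\hg}$ of Dahl--Kr\"oncke--McCormick \cite{DKM}. They proved that local maximizers of $\mu$ are stable under perturbations which are small in $L^2\cap L^\infty$, and that all other PE metrics are unstable. An analogue for static spacetimes appears in \cite{JKY}.

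All of these stability results require the perturbation to decay. Bamler showed that no decay is needed on finite volume hyperbolic manifolds \cite{Ba1}, nor on symmetric spaces of noncompact type without real or complex hyperbolic factors \cite{Ba2}. He asked whether the flow on $\Hy^n$ exists for all time for every uniformly small perturbation, and when it converges \cite[Question 1.5]{Ba2}. In this paper we remove the decay assumption.

\begin{definition}
A PE metric $\hg$ is \emph{uniformly stable} if for every $\eps>0$ there is $\delta>0$ such that the flow \eqref{flow} starting at any smooth metric with $\norm{g_0-\hg}_{L^\infty}\leq\delta$ exists for all time and satisfies $\norm{g(t)-\hg}_{L^\infty}\leq\eps$.
\end{definition}

As in \cite{KY}, the entropy is considered on $\hg+H^k$ for a fixed $k>n/2+2$, and $\mu(\hg)=0$. Since $\mu$ is invariant under diffeomorphisms, we define strictness in a gauge.

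\begin{definition}
A local maximizer $\hg$ of $\mu$ is \emph{strict} if $\mu(g)<0$ for all $g\neq\hg$ with $W(g)=0$ in some $H^k$-neighborhood of $\hg$.
\end{definition}

We measure the size of a tensor $h$ at large scales by
\[
\omega_h(R)=\sup_{p\in M,\ r\geq R}\Big(e^{-(n-1)r}\int_{B_r(p)}|h|^2\,dV\Big)^{1/2}.
\]
Since $\mathrm{vol}\,B_r\leq Ce^{(n-1)r}$, we have $\omega_h\leq C\norm h_{L^\infty}$, and $\omega_h(R)\leq Ce^{-(n-1)R/p}\norm h_{L^p}$ for $2\leq p<\infty$. If $|h|\leq\phi(\dist(o,\cdot))$ for a base point $o$ and a nonincreasing function $\phi$, then $\omega_h(R)\leq C\phi(R/2)+Ce^{-R/2}\phi(0)$. In the following theorems, $\hg$ is a PE metric of class $C^{2,\alpha}$, $g_0$ is a smooth metric, and
\[
\delta=\norm{g_0-\hg}_{L^\infty},\qquad\omega=\omega_{g_0-\hg}.
\]

\begin{theorem}[Uniform stability]\label{thmA}
Let $\hg$ be a strict local maximizer of $\mu$. There are $\eps,\sigma,C>0$ such that for $\delta\leq\eps$, the flow starting at $g_0$ exists for all time and satisfies $\norm{g(t)-\hg}_{L^\infty}\leq C\delta^\sigma$. If $\omega(R)\to0$, in particular if $|g_0-\hg|$ tends to zero at infinity at any rate, then $g(t)\to\hg$ uniformly with all derivatives.
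\end{theorem}

\begin{theorem}[Instability]\label{thmB}
Suppose that the conformal infinity of $\hg$ is smooth and that $\pi_1(N,\partial N)=0$. If $\hg$ is not a strict local maximizer of $\mu$, then it is not uniformly stable.
\end{theorem}

Here $\pi_1(N,\partial N)=0$ means that $\partial N$ is connected and $\pi_1(\partial N)\to\pi_1(N)$ is onto. Under these hypotheses we therefore have
\[
\text{uniform stability}\iff\text{strict local maximum of the entropy}.
\]
Without strictness, a very weak decay condition is enough.

\begin{theorem}[Stability under a Dini condition]\label{thmC}
Let $\hg$ be any local maximizer of $\mu$. There are $\eps,\sigma,C>0$ such that if $\delta+\int_0^\infty\omega\,dR\leq\eps$, the flow starting at $g_0$ exists for all time and satisfies
\[
\norm{g(t)-\hg}_{L^\infty}\leq C\Big(\delta^\sigma+\int_0^\infty\omega\,dR\Big).
\]
It converges uniformly with all derivatives to an Einstein metric in $\hg+H^k$. The convergence is polynomial if $\omega(R)=O(R^{-1-\eta})$ for some $\eta>0$.
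\end{theorem}

Thus the space $L^2\cap L^\infty$ of initial perturbations in \cite{KY} can be replaced by $L^p\cap L^\infty$ for any $p<\infty$, or by the class of tensors which decay like $r^{-1-\eta}$.

For strictly linearly stable metrics, we can also describe the limit of a perturbation which does not decay. Identify a collar of $\partial N$ with $\partial N\times[0,\rho_0)$ by means of the $\bar g$-gradient lines of $\rho$, and set
\[
[h]^2=\limsup_{y\to0}\ y^{n-1}\int_{\{y\leq\rho\leq2y\}}|h|^2\,dV.
\]
Let $\gamma$ be a bounded measurable metric on $\partial N$, normalized within its conformal class by $\tr_\gamma\hat\gamma=n-1$. We say that $g$ has \emph{conformal infinity $\gamma$ in the mean} if $[g-\rho^{-2}(d\rho^2+\gamma)]=0$.

\begin{theorem}\label{thmD}
Let $\hg$ be strictly linearly stable. There are $\eps,C>0$ such that the following hold for $\delta\leq\eps$.
\begin{itemize}
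\item[(i)] The flow exists for all time and $\norm{g(t)-\hg}_{L^\infty}\leq C\delta$. If $\omega(R)\to0$, then $g(t)\to\hg$ uniformly with all derivatives.
\item[(ii)] $\norm{\Ric_{g(t)}+(n-1)g(t)}_{L^\infty}\leq C\delta\,t^{-1/2}$ for $t\geq1$.
\item[(iii)] If $g_0$ has conformal infinity $\gamma$ in the mean, then $g(t)$ converges in $C^\infty_{\rm loc}$. The limit is the unique metric $g$ with $\Ric_g=-(n-1)g$, $W(g)=0$ and $\norm{g-\hg}_{L^\infty}\leq C\eps$ which has conformal infinity $\gamma$ in the mean.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corE}
\emph{(a)} If $\hg$ is strictly linearly stable, every measurable conformal class which is sufficiently $L^\infty$-close to that of $\hat\gamma$ is the conformal infinity in the mean of a complete Einstein metric on $M$.

\emph{(b)} The global existence and the two estimates in Theorem \ref{thmD} hold on every complete hyperbolic manifold of dimension $n\geq3$, with $\eps$ and $C$ depending only on $n$. On $\Hy^3$, the flow converges to $\Hy^3$ in the pointed Cheeger--Gromov sense.
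\end{corollary}

Part (a) is an $L^\infty$ version of the existence theorems of Graham--Lee \cite{GL} and Lee \cite{Lee}, which require closeness in $C^{2,\alpha}$; see \cite{BL} for $C^{1,1}$ boundary metrics. Theorem \ref{thmD} answers Bamler's question for real hyperbolic space. The last assertion of (b) addresses \cite[Question 1.6]{Ba2}, although we do not claim the convergence of the diffeomorphisms which is included in that question.

The difficulty is that the linearized flow does not decay in $L^\infty$. Trace-free tangential tensors travel inward from infinity without damping, so the quadratic terms act for an infinite time. These tensors are tangent to the cusp deformations, whose special role in the nonlinear equation was exploited in \cite{Ba1}. We show that the dangerous terms are quadratic in the deviation from a cusp deformation, and that this deviation satisfies a bound of Carleson type. Combining an $L^\infty$ bound with a Carleson bound follows Koch--Lamm \cite{KL}, who work on Euclidean space. Our energy is not pointwise coercive, and we repair it with a monotone Fourier multiplier, as in Kato's smoothing estimate. What is left is a flow in $H^k$ with a small forcing term. To it we apply the \L ojasiewicz--Simon inequality of \cite{KY}, in the manner of \cite{HT}.

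Two questions remain open here. We do not know whether Theorem \ref{thmB} holds without its assumptions on the boundary. We also know of no local maximizer which fails to be strict, although the symmetry breaking metrics of Delay \cite{De} show that PE metrics with a given conformal infinity need not be isolated.

Section \ref{sec2} collects standard facts. Sections \ref{sec3}--\ref{sec5} contain the main estimate, which is valid on every PE manifold. We prove Theorem \ref{thmD} in Section \ref{sec6}, Theorems \ref{thmA} and \ref{thmC} in Section \ref{sec7}, and Theorem \ref{thmB} in Section \ref{sec8}.

\section{The Ricci--DeTurck Flow on Poincar\'e--Einstein Manifolds}\label{sec2}

Norms, balls and covariant derivatives refer to $\hg$ unless stated otherwise, and $\Delta=\nabla^*\nabla$. The curvature of $\hg$ is bounded and its injectivity radius is positive. By the Einstein equation, all derivatives of the curvature are bounded as well. For $g=\hg+h$, the tensor $\F(g)-g^{bc}\nabla_b\nabla_ch$ is a universal expression in $h$, $\nabla h$ and the curvature of $\hg$. It is analytic in $h$ and of degree two in $\nabla h$, and
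\begin{equation}\label{expansion}
\F(\hg+h)=-Lh+\nabla_b\big((g^{bc}-\hg^{bc})\nabla_ch\big)+O(|h|^2+|\nabla h|^2).
\end{equation}

Write $E=\Ric_g+(n-1)g$. The Bianchi identity gives
\begin{equation}\label{bianchi}
(\dvg_g-\tfrac12\nabla^g\tr_g)\F(g)=-(\Delta_g-\Ric_g)W(g).
\end{equation}
If $h$ is small in $C^3$, then $\Ric_g\leq-g$, so the maximum principle and elliptic regularity yield
\begin{equation}\label{gauge}
\norm W_{C^1}+\norm E_{L^\infty}\leq C\norm{\F(g)}_{C^1}.
\end{equation}
In particular, the zeros of $\F$ near $\hg$ are exactly the metrics with $E=0$ and $W=0$.

\begin{lemma}\label{spectrum}
On $\Hy^n$ we have $L\geq(n-1)^2/4$. On $(M,\hg)$, for every $\Lambda<(n-1)^2/4$ there is a nonnegative function $P\in C_c^\infty(M)$ with $L+P\geq\Lambda$.
\end{lemma}
\begin{proof}
By \cite[Proposition D]{Lee}, the essential spectrum of $L$ is $[(n-1)^2/4,\infty)$. On $\Hy^n$ there is no eigenvalue of finite multiplicity, since the translates of an $L^2$ tensor tend weakly to zero. If the second claim failed, there would be unit tensors $v_j$ with $\langle(L+P_j)v_j,v_j\rangle<\Lambda$, where $P_j\to\infty$ locally uniformly. Then $v_j\to0$ weakly, so $\Lambda$ would be at least the bottom of the essential spectrum.
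\end{proof}

\begin{lemma}\label{short}
There is $\eps>0$ such that for smooth $h_0$ with $\delta=\norm{h_0}_{L^\infty}\leq\eps$, the flow starting at $\hg+h_0$ exists on $[0,1]$ and satisfies $\norm{\nabla^jh(t)}_{L^\infty}\leq C_jt^{-j/2}\delta$. Let $\tilde h\in C^2$ satisfy $\norm{\tilde h}_{L^\infty}\leq\eps$ and $\norm{\tilde h}_{C^1}\leq1$, and let $\phi>0$ be an integrable function with $|d\log\phi|\leq K$. Then
\[
\int\phi\,|h(1)-\tilde h|^2\,dV\leq C_K\int\phi\,\big(|h_0-\tilde h|^2+|\F(\hg+\tilde h)|^2\big)\,dV.
\]
In particular, $\omega_{h(1)}\leq C\omega_{h_0}$.
\end{lemma}
\begin{proof}
The first statement is the standard short-time theory, see \cite{Si,SSS,Ba2}. The difference $z=h-\tilde h$ satisfies
\[
\partial_tz=\nabla_b\big(g^{bc}\nabla_cz+O(|z|)\big)+O(|z|+|\nabla z|+|\nabla z|^2)+\F(\hg+\tilde h).
\]
Multiply by $\phi z$ and integrate. The gradient terms can be absorbed because $z$ is small, and Gronwall's lemma gives the inequality. For the last claim, take $\tilde h=0$ and $\phi=e^{-n\dist(\cdot,B_r(p))}$.
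\end{proof}

After restarting the flow at time one, we may therefore assume that
\begin{equation}\label{regular}
\norm{h_0}_{C^j}\leq C_j\delta\qquad\text{for all }j.
\end{equation}
For such data and $0\leq P\in C_c^\infty(M)$, we will also consider the \emph{damped flow}
\begin{equation}\label{damped}
\partial_th=\F(\hg+h)-Ph.
\end{equation}
By Schauder theory, its solution exists as long as it stays small in $L^\infty$. It satisfies $\norm{h(t)}_{C^j}\leq C_j\delta$ for $t\leq1$, and
\begin{equation}\label{schauder}
\norm{h(t)}_{C^j}\leq C_j\sup_{[t-1,t]}\norm h_{L^\infty}\qquad\text{for }t\geq1.
\end{equation}
Estimate \eqref{schauder} also holds for $\partial_th$ and for differences of small solutions, since these solve linear parabolic systems with bounded smooth coefficients.

\section{The Flow near the Conformal Boundary}\label{sec3}

On a collar of $\partial N$, let $e_0$ be the outward unit normal of the level sets of $\rho$. Complete it locally to an orthonormal frame $e_c=\rho\bar e_c$, with $\bar e_c$ of class $C^{2,\alpha}$ on $N$. The indices $b,c$ run from $0$ to $n-1$, and $i,j$ run from $1$ to $n-1$. We identify tensors with their matrices of components.

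A symmetric $2$-tensor splits orthogonally as $w=a+u$. Here $a=\pi w$ is the trace-free part of the tangential block, and $u$ consists of $w_{00}$, the mixed components $w_{0i}$ and the tangential trace. For $g=\hg+h$ with tangential block $A=(g_{ij})$, we define a new unknown $w=a+u=\Theta(h)$ by
\[
a=\frac{(n-1)A}{\tr A}-I,\qquad u_{0c}=h_{0c},\qquad u_{ij}=\Big(1-\frac{\tr A^{-1}}{n-1}\Big)\delta_{ij}.
\]
The map $\Theta$ is analytic, independent of the choice of the $e_i$, and satisfies $\Theta(h)=h+O(|h|^2)$.

Let $q\in\partial N$ and $0<\ell\leq\ell_0$. Take boundary coordinates centered at $q$ whose coordinate fields at $q$ are the $\bar e_i$. Extend them to be constant along the gradient lines of $\rho$, divide them by $\ell$, and call the result $x$. Put
\[
s=\log(\ell/\rho),\qquad\partial_0=\partial_s,\qquad\partial_i=e^{-s}\,\partial/\partial x^i.
\]
We use this chart on $U=U(q,\ell)=\{|x|\leq2,\ s\geq0\}$. There, $dV$ is comparable to $e^{(n-1)s}dx\,ds$, and
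\begin{equation}\label{frames}
e_0=(1+O(\rho))\partial_0,\qquad e_i=\sum_j\big(\delta_{ij}+O(\ell)\big)\partial_j.
\end{equation}
The derivatives $\partial_c$ of the coefficients in \eqref{frames} are $O(\rho)$. All these bounds are uniform in $q$ and $\ell$. We set
\[
\D w=(u,\partial_0w,\dots,\partial_{n-1}w).
\]
Up to a bounded factor and an additive error $Ce^{-s}|w|$, the norm $|\D w|$ is the same in overlapping charts of the same scale $\ell$.

The model is the hyperbolic metric $ds^2+e^{2s}|dx|^2$, with $e_c=\partial_c$. In the model, $\nabla_0=\partial_0$ and $\nabla_i=\partial_i+J_i$, where $J_i$ is the skew-symmetric endomorphism
\[
(J_ih)_{00}=-2h_{0i},\qquad(J_ih)_{0j}=\delta_{ij}h_{00}-h_{ij},\qquad(J_ih)_{jl}=\delta_{ij}h_{0l}+\delta_{il}h_{0j}.
\]
The Einstein operator $h\mapsto\Delta h-2h+2(\tr h)I$ of the model becomes
\begin{equation}\label{L0}
L_0=-\partial_0^2-(n-1)\partial_0-\sum_i(\partial_i^2+2J_i\partial_i)+V.
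\end{equation}
The endomorphism $Vh=-\sum_iJ_i^2h-2h+2(\tr h)I$ vanishes on the range of $\pi$. It equals $n$ on the mixed components, and $2(n-1)$ on $h_{00}$ and on the tangential trace. Note also that $\pi J_i\pi=0$.

\begin{lemma}\label{structure}
Let $h$ solve \eqref{damped} with $\norm h_{C^2}\leq\eps$, where $\eps$ is small. In every chart, $w=\Theta(h)$ satisfies
\[
\partial_tw+L_0w=F+F_*+\sum_c\partial_cF_c+e^{-s}r,\qquad\pi F_*=0,
\]
where
\begin{itemize}
\item[(i)] $F$ and $F_0$ are quadratic forms in $\D w$;
\item[(ii)] $F_*,F_1,\dots,F_{n-1}$ are linear forms in $\D w$ with coefficients of size $O(\ell+\eps)$;
\item[(iii)] $r$ is a function of the point and of $(w,\partial w,\partial^2w)$ which vanishes when this jet is zero.
\end{itemize}
The coefficients in \emph{(i)} and \emph{(ii)} are functions of the point and of $(w,\partial w)$. These functions and $r$ are smooth in the jet variables, with bounds independent of $q$, $\ell$ and the point.
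\end{lemma}
\begin{proof}
We first treat the model, with $P=0$. By the chain rule and homogeneity,
\begin{equation}\label{model}
\partial_tw=g^{bc}\partial_b\partial_cw+R(w)+\sum_cB_c(w)\partial_cw+Q(w)[\partial w,\partial w],
\end{equation}
with analytic coefficients which do not depend on the point. By \eqref{L0}, we have $DR(0)=-V$, $B_0(0)=n-1$ and $B_i(0)=2J_i$. We make three observations.

First, the metric $ds^2+e^{2s}A_{ij}dx^idx^j$ with constant $A$ is hyperbolic and has $W=(\tr A^{-1}-(n-1))\partial_s$. Hence $R(w)=0$ whenever $u=0$.

Second, let $g=\nu(s)^2ds^2+\gamma_{ij}(s)dx^idx^j$ with $\gamma=e^{2s}A$. Then
\begin{align*}
-2\Ric_{ij}&=\nu^{-2}\Big(\gamma''-\gamma'\gamma^{-1}\gamma'+\big(\tfrac12\tr(\gamma^{-1}\gamma')-\nu'/\nu\big)\gamma'\Big)_{ij},\\
W&=\Big(\nu^{-2}\big(\nu'/\nu-\tfrac12\tr(\gamma^{-1}\gamma')\big)+\tr A^{-1}\Big)\partial_s,
\end{align*}
and so
\[
\partial_tA=\nu^{-2}(A''-A'A^{-1}A')+(\tr A^{-1})A'+2\big(\tr A^{-1}-(n-1)\big)A.
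\]
Since $a$ is homogeneous of degree zero in $A$, the last term does not contribute to $\partial_ta$. Thus, if $w$ and $z$ have no mixed components, then $\pi R(w)=0$ and $\pi B_0(w)z=(\tr A^{-1})\pi z$.

Third, equation \eqref{model} is invariant under $x\mapsto-x$, which changes the signs of the $\partial_i$ and of the mixed components. Hence $\pi R(w)$ is even in the mixed components of $w$. Moreover, if these components vanish, then $\pi B_0(w)$ annihilates mixed tensors and $\pi B_i(w)\pi=0$.

By Taylor's formula, these observations give
\begin{gather*}
R(w)+Vw=O(|w||u|),\qquad\pi R(w)=O(|u|^2),\\
\pi B_0(w)=(n-1)\pi+O(|u|),\qquad\pi B_i(w)\pi=O(|u|).
\end{gather*}
We now sort the terms of $\partial_tw+L_0w$. We have
\[
(g^{bc}-\delta^{bc})\partial_b\partial_cw=\partial_b\big((g^{bc}-\delta^{bc})\partial_cw\big)+O(|\partial w|^2).
\]
Since $g^{0c}-\delta^{0c}=O(|u|)$, the divergence term contributes to the $F_b$ in the required way. The $(1-\pi)$-components of $R(w)+Vw$ and of $(B_c(w)-B_c(0))\partial_cw$ go into $F_*$. Their $\pi$-components are quadratic in $\D w$, except for
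\[
\pi\big(B_i(w)-B_i(0)\big)\partial_iu=\partial_i\Big(\pi\big(B_i(w)-B_i(0)\big)u\Big)+O(|u||\partial w|),
\]
which contributes to $F_i$ and $F$. The term $Q$ goes into $F$. This proves the lemma in the model.

For general $\hg$, the formula for a conformal change gives
\[
\nabla_{e_b}e_c=\delta_{c0}e_b-\delta_{bc}e_0+O(\rho).
\]
The frame derivatives of the error are $O(\rho)$, the curvature differs from that of the model by $O(\rho)$, and $P=O(\rho)$. So \eqref{model} holds with $e_c$ in place of $\partial_c$, up to a term of type $e^{-s}r$, and the same sorting applies. It remains to replace $e_c$ by $\partial_c$ using \eqref{frames}. Up to terms of type $e^{-s}r$, this has the following effects. The terms $e_cF_c$ keep their form. The expression $\sum_i(e_i^2-\partial_i^2)w$ has the form $\sum_j\partial_j(O(\ell)\partial w)$. The $(1-\pi)$-component of $J_i(e_i-\partial_i)w$ is $O(\ell)\partial w$. Its $\pi$-component has the form $\sum_j\partial_j(O(\ell)u)$, because $\pi J_i\pi=0$. All of these terms are allowed by (ii).
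\end{proof}

\section{A Weighted Energy Inequality}\label{sec4}

Let $\beta\in(0,1/6]$ be a small constant, which will be fixed in the proof of Lemma \ref{energy}. Given $s_0\geq1$ and $t_0$, let $\psi(s,t)$, $s\in\R$, $t\leq t_0$, be the bounded solution of
\[
\partial_t\psi+\psi''-(n-1)\psi'=0,\qquad\psi(s,t_0)=1/\cosh\big(2\beta(s-s_0)\big).
\]
It is the convolution of its final value with a shifted Gaussian. Therefore
\begin{equation}\label{psi1}
\psi>0,\qquad|\psi'|\leq2\beta\psi,\qquad|\psi''|\leq4\beta^2\psi,\qquad\int\psi\,ds=C,
\end{equation}
and
\begin{equation}\label{psi2}
\int\psi\,e^{-\beta s}\,ds=Ce^{-\beta s_0-\beta(n-1-\beta)(t_0-t)}\leq Ce^{-\beta s_0-\frac32\beta(t_0-t)}.
\end{equation}
Integrals over charts are taken with respect to $dx\,ds$, and $\iint$ includes an integration over $t\in[t_1,t_0]$.

\begin{lemma}\label{energy}
Let $z$ be supported in $\{|x|\leq2,\ s\geq0\}\times[t_1,t_0]$ and satisfy
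\begin{equation}\label{forced}
\partial_tz+L_0z=F+F_*+\sum_c\partial_cF_c,\qquad\pi F_*=0.
\end{equation}
Assume that $z$, $\partial z$, $\partial^2z$ and the terms on the right are bounded, and that the latter are supported in the same set. Put
\[
\mathcal S=\norm{z(t)}_{L^\infty}(|F|+|F_0|)+|F_*|^2+\sum_c|F_c|^2.
\]
Then, with a constant depending only on $n$,
\[
\int\psi|z|^2\Big|_{t_0}+\iint\psi|\D z|^2\leq C\int\psi|z|^2\Big|_{t_1}+C\iint\psi\,\mathcal S.
\]
\end{lemma}
\begin{proof}
Write $z=a+u$, and let $Z$ be the right hand side of \eqref{forced}. Take the Fourier transform in $x$ and put $\eta=e^{-s}\xi$. Then $L_0$ becomes $-\partial_s^2-(n-1)\partial_s+H$, with the Hermitian matrix $H=|\eta|^2-2\sqrt{-1}\sum_j\eta_jJ_j+V$. Set $e(\hat z)=|\hat z'|^2+\langle H\hat z,\hat z\rangle$.

We have two lower bounds for $e$. Since $\pi J_j\pi=0$, we get $\langle H\hat z,\hat z\rangle\geq|\eta|^2|\hat z|^2-C|\eta||\hat z||\hat u|+n|\hat u|^2$. Considering large and bounded $\eta$ separately, we obtain
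\begin{equation}\label{pointwise}
e(\hat z)\geq\tfrac12|\widehat{\D z}|^2-C_1|\eta|^2\mathbf 1_{\{|\eta|\leq C_1\}}|\hat z|^2.
\end{equation}
Next, substituting $h=e^{-(n-1)s/2}\phi$ into the inequality $L_0\geq(n-1)^2/4$ of Lemma \ref{spectrum} gives $\int e(\hat\phi)\,d\xi\,ds\geq0$ whenever $\phi,\partial\phi\in L^2(dx\,ds)$. For $\hat\phi=\zeta\hat z$ with a real function $\zeta(s,\xi)$, an integration by parts turns this into
\begin{equation}\label{integrated}
\int\zeta^2e(\hat z)\geq\int\zeta\zeta''|\hat z|^2.
\end{equation}

For any multiplier $m(s,\xi)$, the equation for $\psi$ yields
\begin{equation}\label{identity}
\frac d{dt}\int\psi m|\hat z|^2+2\int\psi m\,e(\hat z)+\int\big((n-1)\psi m'-2\psi'm'-\psi m''\big)|\hat z|^2=2\,\mathrm{Re}\int\psi m\langle\hat Z,\hat z\rangle.
\end{equation}
We choose
\[
m=\frac1{1+\Lambda|\eta|^{2\beta}},\qquad\zeta^2=\psi\,m(1-m).
\]
Then $m'=2\beta m(1-m)$ and $|m''|\leq2\beta m'$. Hence the third integrand in \eqref{identity} is at least $(n-1-6\beta)\psi m'|\hat z|^2\geq2\beta\zeta^2|\hat z|^2$.

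In the second integral, write $\psi m=\zeta^2+\psi m^2$. By \eqref{psi1}, we have $|\zeta''|\leq C\beta^2\zeta$ with an absolute constant. We also have $\psi m^2|\eta|^{2\beta}=\Lambda^{-1}\zeta^2$. So \eqref{integrated} and \eqref{pointwise} give
\[
\int\psi m\,e(\hat z)\geq-C(\beta^2+\Lambda^{-1})\int\zeta^2|\hat z|^2.
\]
We now fix $\beta$ small and then $\Lambda$ large, and obtain
\[
\frac d{dt}\int\psi m|\hat z|^2+\beta\int\zeta^2|\hat z|^2\leq2\,\mathrm{Re}\int\psi m\langle\hat Z,\hat z\rangle.
\]
On the other hand, $|\eta|^2\mathbf 1_{\{|\eta|\leq C_1\}}\leq Cm(1-m)$. Thus \eqref{identity} with multiplier $1$ and \eqref{pointwise} give
\[
\frac d{dt}\int\psi|\hat z|^2+\int\psi|\widehat{\D z}|^2\leq C\int\zeta^2|\hat z|^2+2\,\mathrm{Re}\int\psi\langle\hat Z,\hat z\rangle.
\]
Let $\mathcal M$ be the operator with symbol $1+Km$, where $K$ is large. Adding the last two inequalities, we find
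\begin{equation}\label{Mineq}
\frac d{dt}\int\psi\langle\mathcal Mz,z\rangle+\int\psi|\D z|^2\leq2\int\psi\langle Z,\mathcal Mz\rangle.
\end{equation}

We have $m=\int_0^\infty e^{-\tau}e^{-\tau\Lambda|\eta|^{2\beta}}d\tau$, and $e^{-|\eta|^{2\beta}}$ is the Fourier transform of a probability measure. So $m$ acts by convolution with a probability measure. Hence $\mathcal M$ and its $s$-derivative $\mathcal M'$, whose symbol is $2\beta Km(1-m)$, are bounded on $L^2(\R^{n-1})$ and on $L^\infty(\R^{n-1})$, uniformly in $s$. They commute with $\pi$ and with the $\partial_i$. Integrating by parts,
\[
\int\psi\langle Z,\mathcal Mz\rangle=\int\psi\langle F,\mathcal Mz\rangle-\int\langle F_0,(\psi'\mathcal M+\psi\mathcal M')z\rangle+\int\psi\langle F_*,\mathcal Mu\rangle-\sum_c\int\psi\langle F_c,\mathcal M\partial_cz\rangle.
\]
We estimate the first two terms with the $L^\infty$ bound, and the others with the $L^2$ bound and Young's inequality. The sum is at most $\frac14\int\psi|\D z|^2+C\int\psi\,\mathcal S$. Integrating \eqref{Mineq} in time finishes the proof.
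\end{proof}

We transfer this inequality to the manifold. Let $S(q,\ell,s_0)=\{|x|\leq1,\ s_0\leq s\leq s_0+1\}$.

\begin{proposition}\label{absorb}
There is $\eps_1>0$ with the following property. Let $\ell\leq\ell_0$, and let $z(t)$, $t\in[t_1,t_0]$, be a tensor on $\{\rho\leq\ell\}$ which is bounded in $C^2$. Suppose that in each chart $U(q,\ell)$ it satisfies \eqref{forced} with bounded terms, and that
\[
\mathcal S\leq\eps_1|\D z|^2+\mathcal R,\qquad e^{-s}\norm{z(t)}_{C^1}^2\leq\mathcal R
\]
for some function $\mathcal R$. Then
\[
\sup_q\int_{S(q,\ell,s_0)}|z(t_0)|^2+\sup_q\iint_U\psi|\D z|^2\leq C\sup_q\int_U\psi|z|^2\Big|_{t_1}+C\sup_q\iint_U\psi\,\mathcal R.
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{energy} to $\chi z$, where $\chi$ is a fixed cutoff function which is supported in $U$ and equals one on $U'=\{|x|\leq1,\ s\geq1\}$. Its derivatives $\partial\chi$ and $\partial^2\chi$ are $O(e^{-s})$. We put the terms $[L_0,\chi]z$ and $-(\partial_c\chi)F_c$ into $F$, which increases $\mathcal S$ by at most $C(\mathcal S+\mathcal R)$. This gives
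\[
\int_{U'}\psi|z|^2\Big|_{t_0}+\iint_{U'}\psi|\D z|^2\leq C\int_U\psi|z|^2\Big|_{t_1}+C\iint_U\psi\big(\eps_1|\D z|^2+\mathcal R\big).
\]
The set $U\cap\{s\geq1\}$ is covered by a bounded number of the sets $U'$ belonging to other centers $q$. On $\{s\leq1\}$ we have $|\D z|^2\leq C\mathcal R$. Hence
\[
\sup_q\iint_U\psi|\D z|^2\leq C\sup_q\iint_{U'}\psi|\D z|^2+C\sup_q\iint_U\psi\,\mathcal R.
\]
The left hand side is finite, so the term with $\eps_1$ can be absorbed.
\end{proof}

\section{Uniform Estimates for the Damped Flow}\label{sec5}

In this section we fix $P$ such that the spectrum of $L+P$ is contained in $(0,\infty)$. This is always possible by Lemma \ref{spectrum}. We first pass from averages over the sets $S(q,\ell,s_0)$ to pointwise bounds.

\begin{lemma}\label{distance}
For $p,p'\in M$, let $D=\rho(p)+\rho(p')+\dist_{\bar g}(p,p')$. Then $D^2\leq C\rho(p)\rho(p')e^{\dist(p,p')}$.
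\end{lemma}
\begin{proof}
Consider a curve from $p$ to $p'$, and let $\rho_*$ be the maximum of $\rho$ on it. Let $l_j$ be the length of its part in the layer $\{2^{-j-1}\rho_*<\rho\leq2^{-j}\rho_*\}$, and let $l=\max l_j$. Then $D\leq2\rho_*(1+l)$. Since $|d\log\rho|\leq1+C\rho$, crossing the $j$th layer takes length at least $\log2-C2^{-j}$. Counting all layers except one which realizes $l$, we see that the curve has length at least
\[
l+\log\frac{\rho_*^2}{\rho(p)\rho(p')}-C\geq\log\frac{D^2}{\rho(p)\rho(p')}+l-2\log(1+l)-C.\qedhere
\]
\end{proof}

\begin{lemma}\label{topoint}
Let $T\geq1$, and let $v(t)$, $t\in[t_0,t_0+T]$, be a tensor which is bounded in $C^2$. Suppose that
\[
\int_{S(q,\ell,s_0)}|v(t_0)|^2\leq K_1^2+e^{-\beta s_0}K_2^2\qquad\text{for all }q\in\partial N,\ \ell\leq\ell_0,\ s_0\geq1,
\]
that $|v(t_0)|\leq K_2$, and that $|\partial_tv+(L+P)v|\leq K_3$. Then
\[
\norm{v(t_0+T)}_{L^\infty}\leq Ce^{CT}(K_1+K_3)+Ce^{-cT}K_2.
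\]
\end{lemma}
\begin{proof}
By the maximum principle, $e^{-t(L+P)}$ has norm at most $e^{Ct}$ on $L^\infty$. By Duhamel's formula, it therefore suffices to estimate $e^{-T(L+P)}v$ for $v=v(t_0)$. We claim that
\begin{equation}\label{balls}
\int_{B_r(p)}|v|^2\,dV\leq Ce^{(n-1)r}\big(K_1^2+e^{-\beta r}K_2^2\big)\qquad\text{for all }p,r.
\end{equation}
Put $D_j=2^j\rho(p)$. By Lemma \ref{distance}, the ball is covered by the sets
\[
\{p':\dist_{\bar g}(p,p')\leq D_j,\ 2^{-i-1}D_j<\rho(p')\leq2^{-i}D_j\}
\]
with $i,j\geq0$, $D_j\leq C$ and $2^{i+j}\leq Ce^r$. For bounded $i$, such a set has bounded volume. For large $i$, it is covered by a bounded number of sets $S(q,\ell,s_0)$ with $\ell=\min(D_j,\ell_0)$ and $s_0=i\log2+O(1)$. In both cases it contributes at most $C2^{(n-1)i}(K_1^2+2^{-\beta i}K_2^2)$. Summing over $i$ and $j$ gives \eqref{balls}.

Let $\lambda=n-1-\beta/2$. By Lemma \ref{spectrum}, there is $0\leq P'\in C_c^\infty(M)$ such that $L'=L+P+P'\geq\lambda^2/4+c$. For $\phi=e^{-\tau\dist(p,\cdot)/2}$ we have Agmon's identity
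\[
\langle L'v,\phi^2v\rangle_{L^2}=\langle L'(\phi v),\phi v\rangle_{L^2}-\tfrac14\tau^2\norm{\phi v}_{L^2}^2.
\]
So on $L^2(e^{-\tau\dist(p,\cdot)}dV)$, the norm of $e^{-tL'}$ is at most $e^{-ct}$ if $\tau=\lambda$, and at most $e^{Ct}$ if $\tau=n$. Denote the norm with $\tau=n$ by $|\cdot|_p$, and put $|\cdot|_*=\sup_p|\cdot|_p$.

Split $v$ into its parts inside and outside $B_R(p)$. By \eqref{balls}, the inner part has norm at most $Ce^{\beta R/4}K_1+CK_2$ for $\tau=\lambda$. The outer part has norm at most $Ce^{-R/2}K_2$ for $\tau=n$. Taking $R$ to be a large multiple of $t$, we obtain
\begin{equation}\label{star}
|e^{-tL'}v|_*\leq Ce^{Ct}K_1+Ce^{-ct}K_2.
\end{equation}
Now use
\[
e^{-t(L+P)}v=e^{-tL'}v+\int_0^te^{-(t-t')(L+P)}P'e^{-t'L'}v\,dt'.
\]
We have $\norm{P'\,\cdot\,}_{L^2}\leq C|\cdot|_*$ and $|\cdot|_*\leq\norm\cdot_{L^2}$, and $e^{-t(L+P)}$ decays exponentially on $L^2$. Hence \eqref{star} also holds for $L+P$, with different constants. Finally, $\norm{e^{-(L+P)}\,\cdot\,}_{L^\infty}\leq C|\cdot|_*$ by Agmon's identity and local parabolic regularity.
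\end{proof}

For an initial datum satisfying \eqref{regular} and a small $\kappa>0$, put $\omega=\omega_{h_0}$ and define $\Omega(t)$ by
\[
\Omega'=\kappa(\omega-\Omega),\qquad\Omega(0)=\delta+\omega(0).
\]
As $\omega$ is nonincreasing, so is $\Omega$, while $e^{\kappa t}\Omega$ is nondecreasing. Moreover,
\begin{equation}\label{Omega}
\max\{\omega(t),\delta e^{-\kappa t}\}\leq\Omega(t)\leq\omega(t/2)+C\delta e^{-\kappa t/2},\qquad\int_0^\infty\Omega\leq\int_0^\infty\omega+C\delta/\kappa.
\end{equation}

\begin{theorem}\label{main}
There are $\eps,\kappa>0$ such that for data satisfying \eqref{regular} with $\delta\leq\eps$, the damped flow \eqref{damped} exists for all time and
\[
\norm{h(t)}_{C^j}\leq C_j\,\Omega(t)\leq C_j'\,\delta\qquad\text{for all }j.
\]
Furthermore, for all $q$, $\ell\leq\ell_0$, $s_0\geq1$ and $0\leq t_1\leq t_0$,
\begin{equation}\label{carleson}
\iint_U\psi|\D w|^2\leq C\delta^2.
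\end{equation}
\end{theorem}
\begin{proof}
We work on an interval $[0,t_*]$ on which $\norm h_{C^2}\leq\eps'$, where $\eps'$ is small. For $\kappa\leq\beta/4$, put
\[
Y(t)=\sup_{t'\leq t}e^{-\kappa(t-t')}\norm{h(t')}_{C^2}.
\]
Constants denoted by $C$ and $c$ do not depend on $\kappa$ or on the time $T$ chosen below.

If $\ell_0$ and $\eps'$ are small, Lemma \ref{structure} shows that $z=w$ satisfies the hypotheses of Proposition \ref{absorb} with $t_1=0$ and $\mathcal R=Ce^{-s}\norm{h(t)}_{C^2}^2$. Here the term $e^{-s}r$ is counted as part of $F$. By \eqref{psi2},
\[
\iint_U\psi\,\mathcal R\leq Ce^{-\beta s_0}Y(t_0)^2.
\]
The set $U\cap\{j\leq s\leq j+1\}$ lies in a ball of radius $j+C$. So the integral of $|w(0)|^2$ over it with respect to $dx\,ds$ is at most $C\omega(j)^2$. By \eqref{psi2}, the mass of $\psi(\cdot,0)$ on $\{s\leq t_0+1\}$ is at most $Ce^{-\beta t_0/2}$. Using \eqref{psi1} and \eqref{Omega}, we get
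\[
\int_U\psi|w|^2\Big|_{t=0}\leq C\omega(t_0)^2+C\delta^2e^{-\beta t_0/2}\leq C\Omega(t_0)^2.
\]
Since $|w|$ and $|h|$ are comparable, Proposition \ref{absorb} yields
\begin{equation}\label{slab}
\int_{S(q,\ell,s_0)}|h(t_0)|^2+\iint_U\psi|\D w|^2\leq C\Omega(t_0)^2+Ce^{-\beta s_0}Y(t_0)^2.
\end{equation}

By \eqref{expansion}, we have $|\partial_th+(L+P)h|\leq C\eps'\norm h_{C^2}$. Apply Lemma \ref{topoint} with $t_0=t-T$. If $\kappa\leq1/T$, we obtain
\[
\norm{h(t)}_{L^\infty}\leq Ce^{CT}\Omega(t)+C\big(e^{-cT}+e^{CT}\eps'\big)Y(t).
\]
For $t\leq T$, the same inequality follows directly from Duhamel's formula. The functions $e^{\kappa t}\Omega$ and $e^{\kappa t}Y$ are nondecreasing, so \eqref{schauder} gives
\[
Y(t)\leq Ce^{CT}\Omega(t)+C\big(e^{-cT}+e^{CT}\eps'\big)Y(t).
\]
Choose $T$ large, then $\kappa=\min(\beta/4,1/T)$, and then $\eps'$ small. The last term is absorbed, and $Y\leq C'\Omega\leq C''\delta$ on $[0,t_*]$. If $\delta$ is small compared with $\eps'$, a continuity argument shows that this holds for all time. The higher derivatives are bounded by \eqref{schauder}, and \eqref{carleson} follows from \eqref{slab}.
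\end{proof}

\section{Strictly Linearly Stable Metrics}\label{sec6}

In this section we can take $P=0$, so Theorem \ref{thmD}(i) follows from Lemma \ref{short} and Theorem \ref{main}.

For the other parts we need to compare solutions. Let a dot denote either the time derivative along a small solution, or the difference of the values on two small solutions. Let $D$ be the sum of $|\D w|$ over the solutions involved, plus $\delta e^{-s}$. Lemma \ref{structure} gives
\begin{equation}\label{dots}
\begin{gathered}
|\dot F|+|\dot F_0|\leq C\big(D|\D\dot w|+D^2|\dot w|\big),\qquad|\dot r|\leq C\norm{\dot h}_{C^2},\\
|\dot F_*|+\sum_c|\dot F_c|\leq C\big((\ell+\delta)|\D\dot w|+D|\dot w|\big).
\end{gathered}
\end{equation}
By \eqref{carleson} and \eqref{psi2}, we have $\iint_U\psi D^2\leq C\delta^2$. Moreover, $|\dot w|$ and $|\dot h|$ are comparable, and $|\partial_t\dot h+L\dot h|\leq C\delta\norm{\dot h}_{C^2}$.

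\begin{proof}[Proof of Theorem \ref{thmD}(ii)]
Let $t\geq2T+4$, $t_0=t-T$, $t_1=t_0/2$ and $Y=\sup_{[t_1,t]}\norm{\partial_th}_{C^2}$. On $[t_1,t_0]$, consider $z=\zeta\,\partial_tw$, where $\zeta$ is the affine function of time with $\zeta(t_1)=0$ and $\zeta(t_0)=1$. It satisfies \eqref{forced} with the terms in \eqref{dots} multiplied by $\zeta$, and with the additional term $2t_0^{-1}\partial_tw$. By Lemma \ref{structure} and \eqref{L0}, $\partial_tw$ has the form $O(D)+\sum_c\partial_cO(D)$. By Young's inequality, Proposition \ref{absorb} therefore applies with
\[
\mathcal R=C\big((D^2+e^{-s})Y^2+t_0^{-1}DY+t_0^{-2}D^2\big).
\]
The Cauchy--Schwarz inequality and \eqref{psi1} give $\iint_U\psi D\leq C\delta t_0^{1/2}$. Hence
\[
\int_{S(q,\ell,s_0)}|\partial_th(t_0)|^2\leq C\big(\delta^2Y^2+\delta Yt_0^{-1/2}+\delta^2t_0^{-2}\big)+Ce^{-\beta s_0}Y^2.
\]
Apply Lemma \ref{topoint} to $\partial_th$. By \eqref{schauder}, $Y\leq C\sup_{[t/4,t]}\norm{\partial_th}_{L^\infty}$. Choosing first $T$ large and then $\delta$ small, and using Young's inequality, we find
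\[
\norm{\partial_th(t)}_{L^\infty}\leq\tfrac14\sup_{[t/4,t]}\norm{\partial_th}_{L^\infty}+C\delta t^{-1/2}.
\]
For $t\leq2T+4$ we have $\norm{\partial_th}_{L^\infty}\leq C\delta$. So the supremum $Z$ of $(1+t)^{1/2}\norm{\partial_th}_{L^\infty}$ over any finite time interval starting at zero satisfies $Z\leq Z/2+C\delta$. By \eqref{schauder}, $\norm{\partial_th}_{C^1}\leq C\delta(1+t)^{-1/2}$, and the claim follows from \eqref{gauge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(iii)]
By the normalization of $\gamma$, the $u$-component of $\Theta(\rho^{-2}(d\rho^2+\gamma)-\hg)$ is $O(\rho)$. Up to an error $O(\rho)$, its $a$-component is a measurable tensor on $\partial N$ of size $O(\delta)$. We approximate this tensor in $L^2(\partial N)$. In this way we find tensors $\tilde a=\pi\tilde a$ of size $O(\delta)$, whose components are $C^2$ up to $\partial N$, such that $[\Theta(h_0)-\tilde a]$ is arbitrarily small. After a cutoff close to $\partial N$, the tensor $\tilde h=\Theta^{-1}(\tilde a)$ has small $C^1$-norm. It satisfies $\F(\hg+\tilde h)=O(\rho)$, because $R(w)=0$ in \eqref{model} when $u=0$.

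Lemma \ref{short} with the weights $\phi=y^{n-1}\min(\rho/y,y/\rho)^n$ gives $[h(1)-\tilde h]\leq C[h_0-\tilde h]$. The right hand side can be made arbitrarily small, so $[h(1)-h_0]=0$. We may thus assume \eqref{regular}.

By (i) and (ii), every sequence $t_j\to\infty$ has a subsequence along which $h(t_j)$ converges in $C^\infty_{\rm loc}$ to a tensor $h_\infty$ with $\F(\hg+h_\infty)=0$. We claim that $[h_\infty-h_0]=0$. We have $L_0\tilde a=O(e^{-s})$ and $\D\tilde a=O(e^{-s})$. So Proposition \ref{absorb} applies to $z=w-\tilde a$ with $\ell=\ell_0$, $t_1=0$ and $\mathcal R=C_{\tilde a}e^{-s}$. By \eqref{psi2}, the mass of $\psi(\cdot,0)$ on any half-line $\{s\leq R\}$ tends to zero as $s_0\to\infty$, uniformly in $t_0$. Therefore
\[
\limsup_{s_0\to\infty}\ \sup_{t_0,q}\int_{S(q,\ell_0,s_0)}|w(t_0)-\tilde a|^2\leq C[w(0)-\tilde a]^2,
\]
with $C$ independent of $\tilde a$. Hence $[\Theta(h_\infty)-\tilde a]\leq C[w(0)-\tilde a]$, and the claim follows.

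It remains to prove uniqueness, which also implies that the whole flow converges. Let $h^1,h^2$ be stationary solutions of size at most $C\eps$ such that $\dot h=h^1-h^2$ satisfies $[\dot h]=0$. By \eqref{dots}, Proposition \ref{absorb} applies to $z=\dot w$ with $t_1=0$ and $\mathcal R=C(D^2+e^{-s})\norm{\dot h}_{C^2}^2$. Fix $\ell$ and $s_0$, and let $t_0\to\infty$. The initial term tends to zero by \eqref{psi2} and $[\dot h]=0$. Thus
\[
\int_{S(q,\ell,s_0)}|\dot h|^2\leq C(\eps^2+e^{-\beta s_0})\norm{\dot h}_{C^2}^2.
\]
Lemma \ref{topoint} and \eqref{schauder} give $\norm{\dot h}_{L^\infty}\leq C(e^{CT}\eps+e^{-cT})\norm{\dot h}_{L^\infty}$. For large $T$ and small $\eps$, this forces $\dot h=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
For (a), cut off $\rho^{-2}(d\rho^2+\gamma)-\hg$ close to $\partial N$. Approximate the result in $L^2(M)$ by a smooth tensor $h_0$ with $\norm{h_0}_{L^\infty}\leq\eps$, and apply Theorem \ref{thmD}(iii) to $\hg+h_0$.

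For (b), short-time existence requires only bounded curvature, and our estimates apply to the lift of the flow to $\Hy^n$. If $n=3$, every subsequential pointed limit of the flow on $\Hy^3$ is a complete Einstein metric on $\R^3$ with $\Ric=-2g$. It is therefore isometric to $\Hy^3$.
\end{proof}

\section{Proof of the Stability Theorems}\label{sec7}

We recall the following facts from \cite{DKM,KY}. For $g$ near $\hg$ in $\hg+H^k$, the equation
\begin{equation}\label{EL}
2\Delta_gf+|\nabla f|_g^2-\Sc_g-n(n-1)+2(n-1)f=0
\end{equation}
has a unique small solution $f\in H^k$, which depends analytically on $g$. The entropy is analytic, and
\begin{equation}\label{variation}
D\mu(g)[h]=-\int_M\langle G,h\rangle_ge^{-f}\,dV_g,\qquad G=E+\nabla^{g,2}f.
\end{equation}
The \L ojasiewicz--Simon inequality of \cite{KY} states that
\begin{equation}\label{LS}
|\mu(g)|^{2-\theta}\leq C\norm G_{L^2}^2
\end{equation}
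near $\hg$ for some $\theta\in(0,1]$. We may assume that $\theta<1$.

\begin{lemma}\label{lyapunov}
Put $X=\norm G_{L^2}+\norm W_{H^1}$ and $\E=-K\mu+\norm W_{L^2}^2$, where $K$ is a large constant. Near $\hg$ in $\hg+H^k$, we have $\norm E_{L^2}\leq C\norm G_{L^2}$ and $\norm{\F(g)}_{L^2}\leq CX$. If $\partial_tg=\F(g)+p$, then
\[
\frac d{dt}\mu\geq c\norm G_{L^2}^2-C\norm p_{L^2}^2,\qquad\frac d{dt}\E\leq-cX^2+C\norm p_{L^2}^2.
\]
\end{lemma}
\begin{proof}
By \eqref{EL}, we have $\tr_gG=\Delta_gf+|\nabla f|_g^2+2(n-1)f$. As $\nabla f$ is uniformly small, this gives $\norm f_{H^2}\leq C\norm G_{L^2}$, and the first two inequalities follow.

Differentiating \eqref{EL} gives $\dvg_g(e^{-f}G)=0$. So Lie derivatives of $g$ do not contribute to \eqref{variation}, and
\[
\frac d{dt}\mu=\int\big(2|G|_g^2-\langle G,p\rangle_g\big)e^{-f}\,dV_g.
\]
Next, $\partial_tW=(\dvg_g-\frac12\nabla^g\tr_g)\partial_tg+O(|\nabla g||\partial_tg|)$. By \eqref{bianchi}, the first term equals $-(\Delta_g-\Ric_g)W+(\dvg_g-\frac12\nabla^g\tr_g)p$. Since $g$ is $C^2$-close to $\hg$, an integration by parts gives
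\[
\frac d{dt}\norm W_{L^2}^2\leq-\norm W_{H^1}^2+C\norm E_{L^2}^2+C\norm p_{L^2}^2.
\]
The last claim follows for large $K$.
\end{proof}

Let $\Pi$ be the orthogonal projection onto the finite-dimensional $L^2$-kernel of $L$. The analytic map $v\mapsto\F(\hg+v)+\Pi v$ from $H^k$ to $H^{k-2}$ has invertible derivative at zero. Let $\Phi$ be its local inverse. Then
\begin{equation}\label{reduction}
\norm{v-\Phi(\Pi v)}_{H^k}\leq C\norm{\F(\hg+v)}_{H^{k-2}}.
\end{equation}

Now let $\hg$ be a local maximizer, and let $h_0$ satisfy \eqref{regular}. Fix $P$ as in Section \ref{sec5}. Let $h_P$ be the solution of the damped flow and $\hg+h$ the solution of \eqref{flow}, both with initial datum $h_0$. The difference $v=h-h_P$ satisfies
\begin{equation}\label{veq}
\partial_tv=\F(\hg+h_P+v)-\F(\hg+h_P)+Ph_P,\qquad v(0)=0.
\end{equation}
As long as $h$ is small, this is a linear parabolic system for $v$ with bounded smooth coefficients and a compactly supported source. So $v(t)$ lies in every $H^j$, \emph{although $h$ need not decay}. By Theorem \ref{main} and parabolic regularity,
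\begin{equation}\label{vreg}
\norm{v(t)}_{H^j}\leq C_j\Big(\sup_{[t-1,t]}\norm v_{L^2}+\Omega(t)\Big),
\end{equation}
where $v=0$ for negative times.

Consider the maximal interval on which $\norm v_{L^2}\leq\eps_2$, for a small fixed $\eps_2$. On this interval, \eqref{vreg} keeps $h$ small and keeps $\hg+v$ in the neighborhood where \eqref{LS}, Lemma \ref{lyapunov} and $\mu\leq0$ hold. It therefore suffices to improve the bound on $\norm v_{L^2}$.

Write \eqref{veq} as $\partial_tv=\F(\hg+v)+p$. Since $\F(\hg)=0$,
\[
\norm p_{L^2}\leq C\norm{h_P}_{C^2}(1+\norm v_{H^2})\leq C\Omega.
\]
We evaluate $\E$ and $X$ at $\hg+v$. Then $\E(0)=0$, $\E\geq0$ and
\begin{equation}\label{ode}
\E'\leq-cX^2+C\Omega^2,\qquad\E^{2-\theta}\leq CX^2,\qquad\norm{\partial_tv}_{L^2}\leq C(X+\Omega).
\end{equation}
By comparison for ordinary differential equations,
\begin{equation}\label{Edecay}
\E(t)\leq C\delta^{\frac2{2-\theta}},\qquad\E(t)\leq C\big(t^{-\frac1{1-\theta}}+\Omega(t/2)^{\frac2{2-\theta}}\big).
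\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
A zero of $\F$ near $\hg$ has $E=0$ and $W=0$. It then has $G=0$, and $\mu=0$ by \eqref{LS}. By strictness, it equals $\hg$. Hence the analytic map $z\mapsto\F(\hg+\Phi(z))=z-\Pi\Phi(z)$ on $\ker L$ has an isolated zero at the origin. The finite-dimensional \L ojasiewicz inequality \cite{BM} gives $|z|^l\leq C|\F(\hg+\Phi(z))|$ for some $l\geq1$. Combining this with \eqref{reduction}, and interpolating with the help of \eqref{vreg}, we get
\[
\norm v_{L^2}^l\leq C\norm{\F(\hg+v)}_{H^{k-2}}\leq CX^{1/2}.
\]

For $t\geq1$, put $e(t)^2=\E(t-1)+\Omega(t-1)^2$. By \eqref{ode}, we have $\int_{t-1}^tX^2\leq Ce(t)^2$. So there is a time $t'\in[t-1,t]$ with $X(t')\leq Ce(t)$, and $\norm{v(t)-v(t')}_{L^2}\leq Ce(t)$. Therefore
\[
\norm{v(t)}_{L^2}\leq Ce(t)^{1/(2l)}.
\]
For $t\leq1$, \eqref{ode} gives $\norm{v(t)}_{L^2}\leq C\delta$. By \eqref{Edecay}, we conclude that $\norm v_{L^2}\leq C\delta^\sigma<\eps_2$ for some $\sigma>0$ and all small $\delta$. So the flow exists for all time, and the bound on $h=h_P+v$ follows from \eqref{vreg} and Theorem \ref{main}. If $\omega\to0$, then $\Omega\to0$ and $e\to0$, so both $h_P$ and $v$ tend to zero with all derivatives.
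\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $\mathcal H=(\E+\Omega^{2/(2-\theta)})^{\theta/2}$. By \eqref{ode},
\[
\Omega\leq\mathcal H^{(2-\theta)/\theta}\leq C(X+\Omega).
\]
Since $\Omega$ is nonincreasing, it follows that
\[
\mathcal H'\leq\tfrac\theta2\,\mathcal H^{-(2-\theta)/\theta}\,\E'\leq-c\,\frac{X^2}{X+\Omega}+C\Omega\leq-cX+C\Omega.
\]
Consequently,
\begin{equation}\label{length}
\int_{t_1}^{t_2}\big(X+\norm{\partial_tv}_{L^2}\big)\,dt\leq C\mathcal H(t_1)+C\int_{t_1}^{t_2}\Omega\,dt.
\end{equation}
Taking $t_1=0$ and using \eqref{Omega}, we get $\norm v_{L^2}\leq C(\delta^\sigma+\int_0^\infty\omega)<\eps_2$ with $\sigma=\theta/(2-\theta)$. This proves global existence and the stated bound.

By \eqref{length} and \eqref{vreg}, $v(t)$ converges in every $H^j$ to some $v_\infty$. The metric $\hg+v_\infty$ is Einstein because $X$ is integrable. Also, $h_P\to0$ by Theorem \ref{main}. If $\omega=O(R^{-1-\eta})$, then $\Omega$, $\int_t^\infty\Omega$ and $\mathcal H$ decay polynomially by \eqref{Omega} and \eqref{Edecay}. The rate of convergence then follows from \eqref{length} and interpolation.
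\end{proof}

\section{Proof of the Instability Theorem}\label{sec8}

We now assume that the conformal infinity is smooth and that $\pi_1(N,\partial N)=0$. The idea is that an arbitrarily small change of the conformal infinity makes the flow drift along any family of maximizers.

If $n=3$, then $L>0$. So suppose that $n\geq4$. By \cite{CDLS}, we can change the compactification so that $\hg=\rho^{-2}(d\rho^2+\gamma_\rho)$ near $\partial N$, with $\gamma_\rho$ polyhomogeneous and of class $C^{2,\alpha}$. This affects neither the flow nor the entropy. We use Biquard's unique continuation theorem \cite[Th\'eor\`eme 2]{Bi}: a solution $\dot g$ of the linearized Einstein equation near $\partial N$ with $\dot g(\partial_\rho,\cdot)=0$ and $|\dot g|=o(\rho^{n-1})$ vanishes near $\partial N$.

\begin{lemma}\label{UC}
Let $\phi\neq0$ be in the $L^2$-kernel of $L$. Then $\phi$ is trace-free and divergence-free. There is a tensor $\tilde a=\pi\tilde a$, supported in the collar and extending a smooth tensor on $\partial N$, such that $\int\langle L\tilde a,\phi\rangle\,dV\neq0$.
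\end{lemma}
\begin{proof}
The trace and the divergence of $\phi$ lie in the $L^2$-kernels of $\Delta+2(n-1)$ and $\Delta+n-1$, so they vanish. Thus $\phi$ solves the linearized Einstein equation. By the regularity theory for uniformly degenerate operators \cite{Ma,AC}, $\phi$ is polyhomogeneous. The indicial roots $\tau$ of $L$ are the numbers for which $\tau(\tau-n+1)$ is an eigenvalue of $V$. The positive ones are $n-1$ on the range of $\pi$, and are at least $n$ on its complement. So, in components,
\[
\phi=\rho^{n-1}T+O(\rho^{n-1/2}),
\]
where $T=\pi T$ is smooth on $\partial N$. If $\tilde a$ extends $T$, Green's formula gives $\int\langle L\tilde a,\phi\rangle\,dV=-(n-1)\int_{\partial N}|T|^2$. It remains to exclude $T=0$.

Suppose that $T=0$. Integrating in the radial direction from infinity, we find a polyhomogeneous vector field $Z=O(\rho^{n-1/2})$ such that $(\phi-\Lie_Z\hg)(\partial_\rho,\cdot)=0$. By Biquard's theorem, $\phi=\Lie_Z\hg$ near $\partial N$. Both $\hg$ and $\phi$ are real analytic in harmonic coordinates. As in Nomizu's argument for Killing fields \cite{No}, $(Z,\nabla Z)$ satisfies a linear ordinary differential equation along curves, and so $Z$ continues analytically along every path. The continuation is single-valued because $\pi_1(N,\partial N)=0$. Thus $\phi=\Lie_Z\hg$ on $M$. Taking the divergence and the trace gives $(\Delta+n-1)Z=0$. By the maximum principle $Z=0$, which contradicts $\phi\neq0$.
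\end{proof}

Fix $P$ as in Section \ref{sec5}. We need one more estimate. Let $h_*$ be a small stationary solution of \eqref{damped}, possibly zero. Let $\hg+h$ be a solution of \eqref{flow} with $\norm{h(t)}_{C^2}\leq\eps$ for all $t$, such that $v=h-h_*$ initially lies in all $H^j$. Then
\[
\partial_tv+(L+P)v=Ph+O(\eps)(v,\nabla v,\nabla^2v),
\]
where the coefficient of $\nabla^2v$ is small in $C^1$. The energy inequality for $L+P$ and parabolic regularity give
\begin{equation}\label{upgrade}
\norm{v(t)}_{H^j}\leq C_j\big(\norm{v(0)}_{L^2}+\eps\big)\qquad\text{for }t\geq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
Assume that $\hg$ is uniformly stable.

\emph{Step 1: $\hg$ is a local maximizer.} Otherwise there are compactly supported smooth tensors $h_0$, arbitrarily small in $H^k$, with $\mu(\hg+h_0)>0$. By uniform stability, short-time well-posedness in $H^k$, and \eqref{upgrade} with $h_*=0$, the flow stays in a small $H^k$-neighborhood of $\hg$. There $\mu$ is bounded. But Lemma \ref{lyapunov} and \eqref{LS} give $\mu'\geq c\mu^{2-\theta}$, a contradiction.

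Suppose now that $\hg$ is not strict. Then there are $v_j\to0$ in $H^k$ with $v_j\neq0$, $\mu(\hg+v_j)=0$ and $W(\hg+v_j)=0$. These metrics are critical points of $\mu$, so $\F(\hg+v_j)=0$ by Lemma \ref{lyapunov}. By elliptic regularity, $v_j\to0$ in all Sobolev norms. By \eqref{reduction}, a subsequence of $v_j/\norm{v_j}_{L^2}$ converges in $H^k$ to some $\phi\neq0$ in $\ker L$. In particular, this case does not occur for $n=3$. Choose $\tilde a$ as in Lemma \ref{UC}.

\emph{Step 2: a family of entropies.} The tensor $\F(\hg+\Theta^{-1}(\lambda\tilde a))$ is $O(\rho)$ with all derivatives, and depends analytically on $\lambda$. By \cite[Theorem C]{Lee} and interior regularity, $L+P:\rho^{1/2}C^{l+2,\alpha}\to\rho^{1/2}C^{l,\alpha}$ is an isomorphism for every $l$. The implicit function theorem therefore gives an analytic family
\[
g_\lambda=\hg+h_\lambda,\qquad h_\lambda=\Theta^{-1}(\lambda\tilde a)+O(\rho^{1/2}),\qquad\F(g_\lambda)=Ph_\lambda,
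\]
which vanishes at $\lambda=0$ in the sense that $h_\lambda|_{\lambda=0}=0$. For these metrics the left hand side of \eqref{bianchi} has compact support. The operator $\Delta_{g_\lambda}-\Ric_{g_\lambda}$ is invertible on Sobolev spaces and has no bounded kernel. Hence $W(g_\lambda)$ and
\begin{equation}\label{Elambda}
E(g_\lambda)=\tfrac12\big(\Lie_{W(g_\lambda)}g_\lambda-Ph_\lambda\big)
\end{equation}
are analytic families in $H^k$. So for $g=g_\lambda+v$ with small $v\in H^k$, equation \eqref{EL} has a solution $f\in H^k$ which is analytic in $(\lambda,v)$.

The right hand side of \eqref{variation} is a closed one-form in $v$. Indeed, the Euler--Lagrange expressions of the density
\[
\big(|\nabla f|_g^2+\Sc_g+n(n-1)-2(n-1)(f+1)\big)e^{-f}\,dV_g
\]
define a closed one-form in $(v,f)$, first for compactly supported arguments and then by density. Our form is its restriction to the solutions of \eqref{EL}. Let $\mu_\lambda(v)$ be the primitive with $\mu_\lambda(0)=0$. It is analytic in $(\lambda,v)$, and $\mu_0(v)=\mu(\hg+v)$. Lemma \ref{lyapunov} holds for $\mu_\lambda$ with the same proof.

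Let $h'=\partial_\lambda h_\lambda|_{\lambda=0}$. Then $(L+P)h'=0$ and $h'=\tilde a+O(\rho^{1/2})$. Since $\phi$ is divergence-free and of size $O(\rho^{n-1})$, equations \eqref{variation} and \eqref{Elambda} give
\[
\partial_\lambda\big|_{\lambda=0}D\mu_\lambda(0)[\phi]=\tfrac12\int\langle Ph',\phi\rangle\,dV=-\tfrac12\int\langle L\tilde a,\phi\rangle\,dV\neq0.
\]
As $\mu_0(v_j)=0$, we conclude that for every large $j$,
\begin{equation}\label{linear}
\mu_\lambda(v_j)=c_j\lambda+O(\lambda^2)\qquad\text{with }c_j\neq0.
\end{equation}

\emph{Step 3: the critical values are $o(\lambda)$.} Let $\Phi(\lambda,\cdot)$ be the local inverse of $v\mapsto\F(g_\lambda+v)+\Pi v$. The small solutions of $\F(g_\lambda+v)=0$ are $v=\Phi(\lambda,z)$, where $(\lambda,z)$ lies in the analytic set
\[
\mathcal C=\{(\lambda,z):z=\Pi\Phi(\lambda,z)\}\subset\R\times\ker L,
\]
which we intersect with a small closed ball. Put $\nu(\lambda,z)=\mu_\lambda(\Phi(\lambda,z))$. The solutions are Einstein metrics, so $\partial_z\nu=0$ on $\mathcal C$. Moreover, $\nu$ and $\partial_\lambda\nu$ vanish at the origin.

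We use standard facts about subanalytic sets \cite{BM}. The image of $\mathcal C$ under $(\lambda,\nu)$ is a compact subanalytic subset of the plane. Its vertical sections are finite, since an analytic function has finitely many critical values on a compact set. Near the origin, the image therefore consists of finitely many arcs, each with a tangent direction. Let $c>0$ be smaller than the absolute values of all their nonzero slopes.

We claim that $|\nu|\leq c|\lambda|$ on $\mathcal C\cap\mathcal U$ for some neighborhood $\mathcal U$ of the origin. If not, the curve selection lemma gives an analytic arc in $\mathcal C$, starting at the origin, on which $|\nu|>c|\lambda|$. Along this arc $\lambda$ is initially monotone and $d\nu=\partial_\lambda\nu\,d\lambda$ with $\partial_\lambda\nu\to0$, which is impossible. By the choice of $c$, only arcs of slope zero occur in the image of $\mathcal C\cap\mathcal U$. Hence
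\begin{equation}\label{littleo}
\nu=o(\lambda)\quad\text{as }\lambda\to0,\text{ uniformly on }\mathcal C\cap\mathcal U.
\end{equation}

\emph{Step 4: conclusion.} Fix a large $j$, and let $g_\lambda+v(t)$ be the solution of \eqref{flow} with $v(0)=v_j$. By uniform stability and \eqref{upgrade} with $h_*=h_\lambda$, the tensor $v(t)$ stays as small in $H^k$ as we wish, for all $t$ and all small $\lambda$, provided $j$ is large enough. It is also bounded in all higher Sobolev norms.

By Lemma \ref{lyapunov}, $\mu_\lambda(v(t))$ is nondecreasing and $\int_0^\infty X^2\,dt<\infty$. So $\F(g_\lambda+v(t))\to0$ in $H^{k-2}$ along a sequence of times. By the analogue of \eqref{reduction} for $g_\lambda$, a subsequence of $v(t)$ converges in $H^k$ to $\Phi(\lambda,z)$ for some $(\lambda,z)\in\mathcal C\cap\mathcal U$. Therefore $\mu_\lambda(v_j)\leq\nu(\lambda,z)$. As $\lambda\to0$ with $c_j\lambda>0$, this contradicts \eqref{linear} and \eqref{littleo}. Hence $\hg$ is a strict local maximizer.
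\end{proof}

\end{document}
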